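\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\JJ}{\mathbb J}
\newcommand{\JJC}{\mathcal J}
\newcommand{\DDC}{\mathcal D}
\newcommand{\LLC}{\mathcal L}
\newcommand{\GGS}{\mathscr G}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of Hamiltonian reduction in generalized geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced space of a Hamiltonian action on a twisted generalized complex manifold carries a natural exact Courant algebroid with a generalized complex structure. We give a short proof of this theorem of Hu. The descent of the bracket is read off from one equation, in which a section is differentiated on one side and only evaluated on the other. The Courant axioms and integrability then pass to the quotient together. The action need not preserve a splitting, and the group need not be compact or connected if it acts properly.
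\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The generalized complex manifolds of Hitchin \cite{Hitchin} and Gualtieri \cite{Gualtieri} include the symplectic ones, and many symplectic constructions extend to them. In \cite{Hu}, Hu defined Hamiltonian actions in the presence of a closed $3$-form $H$ and extended the reduction of Marsden and Weinstein \cite{MW} to such actions. His main result is the following, where an \emph{extended complex structure} means an exact Courant algebroid together with a generalized complex structure on it.

\vspace{0.1in}\noindent
{\bf Theorem \ref{quot:main}.} {\it Consider a Hamiltonian action of a Lie group $G$ on an $H$-twisted generalized complex manifold $(M,\JJ)$, whose moment map $\mu$ has $0$ as a regular value. If $G$ acts freely and properly on $M_0=\mu^{-1}(0)$, then $Q=M_0/G$ carries a natural extended complex structure $(E,\JJC)$. Each connection on $M_0\to Q$ splits the pull-back to $M_0$ of the sequence $0\to T^*Q\to E\to TQ\to 0$.}

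\vspace{0.1in}
In \cite{Hu} the group is compact, so that properness is automatic. The purpose of this article is to simplify the proof.

Here is an outline. In \S\ref{sym} and \S\ref{ham} we recall the definitions. For completeness, \S\ref{ham} also proves the other theorem announced in \cite{Hu}, that Hamiltonian symmetries form a group; it is not used afterwards. The proof of Theorem \ref{quot:main} is \S\ref{quot:constr}. The reduced bundle is the usual one, $E=(K^\perp/K)/G$, where $K\subset \TT M|_{M_0}$ is spanned by $d\mu$ and $\JJ d\mu$. The difficulty is the bracket. To define it, one represents two sections of $E$ by sections of $K^\perp$ and extends these to sections $u,v$ over $M$. One must then show that, along $M_0$,
\begin{enumerate}
\item[(a)] $[u,v]_H$ lies in $K^\perp$,
\item[(b)] its class modulo $K$ does not depend on the representatives,
\item[(c)] this class does not depend on the extensions,
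\item[(d)] this class is $G$-invariant.
\end{enumerate}
We obtain all four from the equation
\begin{equation}\label{intro:key}
\ip{[u,v]_H,n}=\ip{[n,u]_H,v}\quad\text{on } M_0,
\end{equation}
valid for \emph{every} section $n$ of $\TT M$ that lies in $K$ along $M_0$. The left side does not differentiate $n$, so it suffices to consider the components of $d\mu$ and $\JJ d\mu$. For these the right side is zero by the definition of a Hamiltonian action. Now the vanishing of the left side is (a), and that of the right side is (b) and (c). Statement (d) follows, since $G$ only changes the choices. Integrability is inherited in the same way as the Courant axioms, and exactness is a by-product of the splitting. About the bracket we quote only that $\TT M$ satisfies the Courant axioms, which are listed in the appendix.

Several proofs of the theorem, or of variants of it, are known. Hu uses a lemma on linear reduction and computes with Lie derivatives of invariant sections. Lin and Tolman \cite{LT1,LT2} take an action preserving a splitting, normalize it by a $B$-field built from a connection, and then restrict and push forward the $+i$-eigenbundle. Sti\'enon and Xu \cite{SX} and Vaisman \cite{Vaisman} treat the untwisted case; our lifts are a less restrictive version of the invariant lifts of \cite{SX}. Bursztyn, Cavalcanti and Gualtieri \cite{BCG} reduce in turn Courant algebroids, Dirac structures and generalized complex structures. The closest argument is that of Zambon \cite{Zambon}, who follows \cite{BCG} but uses sections that are invariant only modulo $K$, and reduces $\JJ$ directly instead of through its eigenbundle. We take both ideas from him. In \cite[\S3]{Zambon}, the Leibniz rules give (c) and the passage from generators of $K$ to all its sections, invariance of the pairing gives (a), and the Jacobi identity gives (d). Li-Bland and Meinrenken \cite{LBM} use invariance of the pairing to obtain (b) and (c) when (a) is assumed and the anchor vanishes on $K$. Thus the axiom behind \eqref{intro:key} is a familiar tool. Our contribution is the observation that one application of it, read in both directions, replaces all of these separate verifications.

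There is also a wider theory, to which we add nothing. The results of \cite{BCG,SX,Vaisman,Zambon} cover reductions that are not Hamiltonian. Quotients of Courant algebroids by groups go back to \v Severa (see \cite{Severa}), and computing a reduced bracket on extensions is classical in Poisson geometry \cite{MR}. For reduction in terms of pure spinors see \cite{Drummond,DMS}, and for the graded and homological approaches see \cite{BCMZ,BC}.

\vspace{0.1in}\noindent
{\bf Notation.} Every pairing is written $\ip{\,,}$ and every anchor $a$. The bracket on $M$ has the subscript $H$. A bar marks an object on $Q$, and never denotes conjugation.

\section{Generalized structures and symmetries}\label{sym}

\subsection{Generalized complex structures}
Let $H$ be a closed $3$-form on $M$. The bundle $\TT M=TM\oplus T^*M$ is a Courant algebroid (Definition \ref{app:courant}) with $a(X+\xi)=X$, $\DDC=d$ and
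\begin{align*}
\ip{X+\xi,Y+\eta}&=\tfrac12(\iota_X\eta+\iota_Y\xi),\\
[X+\xi,Y+\eta]_H&=[X,Y]+\LLC_X\eta-\LLC_Y\xi-\tfrac12d(\iota_X\eta-\iota_Y\xi)+\iota_Y\iota_XH.
\end{align*}

\begin{defn}
An \emph{extended complex structure} is an exact Courant algebroid $E$ with an orthogonal endomorphism $\JJC$ such that $\JJC^2=-1$ and
\begin{equation}\label{sym:nij}
[\JJC u,\JJC v]-[u,v]=\JJC\big([\JJC u,v]+[u,\JJC v]\big)\quad\text{for all } u,v\in\Gamma(E).
\end{equation}
If $E=(\TT M,[\,,]_H)$, we write $\JJ$ for $\JJC$ and speak of an \emph{$H$-twisted generalized complex structure}.
\end{defn}
Expanding $[u-i\JJC u,v-i\JJC v]$ shows that \eqref{sym:nij} is the involutivity of the $+i$-eigenbundle.

\subsection{Symmetries}
A pair $\Phi=(\lambda,\alpha)\in\Diff(M)\ltimes\Omega^2(M)$ acts on $\TT M$, and by push-forward on its sections, through
\[
\Phi(Y+\eta)=\lambda_*Y+(\lambda^{-1})^*(\eta+\iota_Y\alpha).
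\]
It preserves the pairing and satisfies $a\Phi=\lambda_*a$. It preserves $[\,,]_H$ exactly when $\lambda^*H+d\alpha=H$ \cite[\S2.1]{BCG}. Let $\GGS_\JJ$ be the group of pairs that preserve $[\,,]_H$ and commute with $\JJ$.

A path $\Phi_t=(\lambda_t,\alpha_t)$ starting at the identity is \emph{generated} by the sections $w_t=X_t+\xi_t$ if $\lambda_t$ is the flow of $X_t$ and $\dot\alpha_t=\lambda_t^*(d\xi_t-\iota_{X_t}H)$. Differentiating the action, we see that this is equivalent to
\begin{equation}\label{sym:flow}
\tfrac{d}{dt}\Phi_tu=-D_{w_t}\Phi_tu\quad\text{for all } u\in\Gamma(\TT M),
\end{equation}
where $D_{X+\xi}(Y+\eta)=[X,Y]+\LLC_X\eta-\iota_Y(d\xi-\iota_XH)$. By Cartan's formula,
\begin{equation}\label{sym:D}
D_wu=[w,u]_H+d\ip{w,u},\qquad\text{and clearly}\qquad D_{df}=0.
\end{equation}

\section{Hamiltonian symmetries and actions}\label{ham}

\subsection{The Hamiltonian group}
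A time-dependent function $F_t$ is a \emph{Hamiltonian} for the path $\Phi_t$, $0\le t\le1$, if $\JJ dF_t$ generates $\Phi_t$. Let $\Ham(M,\JJ)$ be the set of endpoints of such paths. The standard symplectic argument gives the following result of \cite{Hu}.

\begin{theorem}\label{ham:group}
$\Ham(M,\JJ)$ is a subgroup of $\GGS_\JJ$.
\end{theorem}
\begin{proof}
Let $\Phi_t=(\lambda_t,\alpha_t)$ have Hamiltonian $F_t$. The form $\lambda_t^*H+d\alpha_t$ has zero $t$-derivative, so $\Phi_t$ preserves the bracket. As $\JJ$ is orthogonal and skew, \eqref{sym:nij} also holds with $D_uv$ in place of the bracket. Taking $u=dF_t$ shows that $D_{\JJ dF_t}$ commutes with $\JJ$. Hence $\Phi_t^{-1}\JJ\Phi_t$ is constant by \eqref{sym:flow}, and $\Phi_t\in\GGS_\JJ$.

It follows that $\Phi_tD_{\JJ df}\Phi_t^{-1}=D_{\JJ d(f\circ\lambda_t^{-1})}$ for every function $f$. Let $\Phi_t'$ have Hamiltonian $F_t'$. By \eqref{sym:flow} and the product rule, $\Phi_t\Phi'_t$ has Hamiltonian $F_t+F_t'\circ\lambda_t^{-1}$, and $\Phi_t^{-1}$ has Hamiltonian $-F_t\circ\lambda_t$.
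\end{proof}

\subsection{Moment maps}
For $\mu:M\to\mfg^*$ and $\tau\in\mfg$, let $\mu_\tau$ be the $\tau$-component of $\mu$, and write $\JJ d\mu_\tau=X_\tau+\xi_\tau$.

\begin{defn}[\cite{Hu}]\label{ham:action}
A smooth action of a Lie group $G$ by elements of $\GGS_\JJ$ is \emph{Hamiltonian}, with \emph{moment map} $\mu$, if $\mu$ is equivariant and $\JJ d\mu_\tau$ generates the action of $\exp(t\tau)$ for each $\tau\in\mfg$.
\end{defn}
In particular the $X_\tau$ are the fundamental vector fields of the underlying action on $M$.

\section{Reduction by lifting sections}\label{quot}

\subsection{The construction}\label{quot:constr}
Fix a Hamiltonian action of $G$ on $(M,\JJ)$.

\begin{assumption}\label{quot:assum}
The moment map has $0$ as a regular value, and $G$ acts freely and properly on $M_0=\mu^{-1}(0)$.
\end{assumption}

Let $\pi:M_0\to Q$ be the quotient map, $N$ the conormal bundle of $M_0$, and $K=N+\JJ N\subset\TT M|_{M_0}$. The fibre $K_x$ consists of the values at $x$ of the sections
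\[
k_{\sigma,\tau}=d\mu_\sigma+\JJ d\mu_\tau,\qquad\sigma,\tau\in\mfg.
\]
Since $a(k_{\sigma,\tau})=X_\tau$ and $a(\JJ k_{\sigma,\tau})=X_\sigma$, freeness shows that $K$ has rank $2\dim G$. It is isotropic: $N$ and hence $\JJ N$ are isotropic, and $\ip{N,\JJ N}=0$ because the $X_\tau$ are tangent to $M_0$. Both $G$ and $\JJ$ preserve $K$, and so $K^\perp$. Finally $a(K)=\ker\pi_*$, and $a(K^\perp)\subset TM_0$ because $N\subset K$. Therefore
\[
E=(K^\perp/K)/G
\]
is a vector bundle over $Q$ of rank $2\dim M-4\dim G=2\dim Q$, with $\pi^*E=K^\perp/K$. On it the pairing, $\JJ$ and $\pi_*a$ induce a nondegenerate pairing, an orthogonal $\JJC$ with $\JJC^2=-1$, and a map $a:E\to TQ$. The pairing and $a$ determine $a^*$ and $\DDC$ as in Definition \ref{app:courant}. Let $p:K^\perp\to E$ be the projection.

\begin{defn}
A function $f$ on $M$ \emph{lifts} $\bar f\in C^\infty(Q)$ if $f=\bar f\circ\pi$ on $M_0$. A section $u\in\Gamma(\TT M)$ \emph{lifts} $\bar u\in\Gamma(E)$ if, on $M_0$, it takes values in $K^\perp$ and $p\circ u=\bar u\circ\pi$.
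\end{defn}

Nothing is required away from the closed submanifold $M_0$, so every $\bar f$ and every $\bar u$ has a lift. The lifts of the zero section are the sections that lie in $K$ along $M_0$, and every vector in $K^\perp$ is the value of some lift. If $u$ lifts $\bar u$, then so does $gu$ for $g\in G$. If $u,v,f$ lift $\bar u,\bar v,\bar f$, then
\begin{equation}\label{quot:ops}
fu,\ \ \JJ u,\ \ \ip{u,v},\ \ a(u)f,\ \ df
\qquad\text{lift}\qquad
\bar f\bar u,\ \ \JJC\bar u,\ \ \ip{\bar u,\bar v},\ \ a(\bar u)\bar f,\ \ \DDC\bar f.
\end{equation}
The first four hold by definition. For the last, $2\ip{df,e}=a(e)f=a(pe)\bar f$ for all $e\in K^\perp$, and this is zero for $e\in K$. We now add the bracket to the list.

\begin{lemma}\label{quot:key}
If $u,v$ lift $\bar u,\bar v$, then $[u,v]_H$ lifts a section $[\bar u,\bar v]$ of $E$ that depends only on $\bar u$ and $\bar v$.
\end{lemma}
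\begin{proof}
Let $n$ be any lift of zero. Axiom \eqref{app:inv} for $\TT M$ reads
\[
\ip{[u,v]_H,n}-\ip{[n,u]_H,v}=a(u)\ip{v,n}-\tfrac12a(v)\ip{u,n}-\tfrac12a(n)\ip{u,v}.
\]
By \eqref{quot:ops}, each term on the right lifts zero. Hence
\begin{equation}\label{quot:eq}
\ip{[u,v]_H,n}=\ip{[n,u]_H,v}\quad\text{on } M_0.
\end{equation}
We claim that both sides vanish. At $x\in M_0$ the left side depends on $n$ only through $n(x)\in K_x$, so we may assume that $n=k_{\sigma,\tau}$. Then $D_n=D_{\JJ d\mu_\tau}$, and \eqref{sym:flow}, \eqref{sym:D} and Definition \ref{ham:action} give
\[
\ip{[n,u]_H,v}=-\tfrac{d}{dt}\big|_{t=0}\ip{\exp(t\tau)u,v}-\tfrac12a(v)\ip{n,u}.
\]
This is zero on $M_0$, since $\ip{\exp(t\tau)u,v}$ lifts $\ip{\bar u,\bar v}$ for every $t$ and the last term lifts zero. So the claim holds, for all lifts $u,v$ and all lifts $n$ of zero.

Varying $n$ on the left of \eqref{quot:eq}, we find that $[u,v]_H$ lies in $K^\perp$ along $M_0$. Varying $v$ on the right, we find that $[n,u]_H$ lies in $K^{\perp\perp}=K$ along $M_0$. By skew-symmetry, the class of $[u,v]_H$ in $\Gamma(K^\perp/K)$ therefore depends only on $\bar u$ and $\bar v$. It is $G$-invariant, because $g[u,v]_H=[gu,gv]_H$ and $gu,gv$ also lift $\bar u,\bar v$. Thus it defines a section of $E$.
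\end{proof}

\begin{theorem}\label{quot:main}
Under Assumption \ref{quot:assum}, $(E,\JJC)$ with the bracket of Lemma \ref{quot:key} is a natural extended complex structure on $Q$. Each connection on $M_0\to Q$ determines an isotropic splitting of the pull-back to $M_0$ of
\begin{equation}\label{quot:seq}
0\to T^*Q\xrightarrow{a^*}E\xrightarrow{a}TQ\to0.
\end{equation}
\end{theorem}
\begin{proof}
The axioms \eqref{app:skew}--\eqref{app:inv} and the integrability condition \eqref{sym:nij} are equations built from sums, the operations \eqref{quot:ops} and the bracket. To verify one of them on $Q$, lift its arguments to $M$. The two sides computed on $M$ are equal, and they lift the two sides computed on $Q$. Hence $E$ is a Courant algebroid and $\JJC$ is integrable.

Let $\theta=\sum_j\theta_j\tau_j$ be a connection form, where $\{\tau_j\}$ is a basis of $\mfg$. Extend each $\theta_j$ to a section of $T^*M|_{M_0}$; the extension is unique modulo $N\subset K$. For $Z\in\pi^*TQ$, let $Y\in TM_0$ be the corresponding horizontal vector and put, as in \cite{Hu},
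\[
s(Z)=Y-\sum_j\xi_{\tau_j}(Y)\,\theta_j.
\]
This is orthogonal to $N$, and to each $X_{\tau_l}+\xi_{\tau_l}$ because $\theta_j(X_{\tau_l})=\delta_{jl}$. So $s$ defines a right inverse $\pi^*TQ\to K^\perp/K=\pi^*E$ of the anchor, which is isotropic as $\theta(Y)=0$. In particular $a$ is onto and $a^*$ is injective. Since $aa^*=0$ by \eqref{app:DD} and $E$ has rank $2\dim Q$, the sequence \eqref{quot:seq} is exact.

Finally, no choice enters $(E,\JJC)$. A $G$-equivariant isomorphism of Courant algebroids respecting $\JJ$ and $\mu$ takes $K$ to $K$ and lifts to lifts, and so induces an isomorphism of the reduced structures.
\end{proof}

\begin{remark}
Any extension of an invariant section of $K^\perp$ is a lift. The structure above is therefore the one defined in \cite{Hu}.
\end{remark}

\begin{remark}
The restriction of $[u,v]_H$ to $M_0$ does depend on the values of $u$ away from $M_0$. By \eqref{app:leib}, adding $\mu_\tau w$ to $u$, with $w\in\Gamma(\TT M)$, changes it by $\ip{w,v}\,d\mu_\tau$. No separate argument was needed for this, because $\mu_\tau w$ is one of the sections $n$ allowed in \eqref{quot:eq}.
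\end{remark}

\subsection{Example: symplectic manifolds}
Let $H=0$, let $\JJ(Y+\eta)=-\omega^{-1}(\eta)+\iota_Y\omega$ for a symplectic form $\omega$, and let $G$ act through $\Diff(M)$. Then $\xi_\tau=0$ and $K=\ker\pi_*\oplus N$. So $E=\TT Q$, with $p(Y+\eta)=\pi_*Y+\bar\eta$ where $\pi^*\bar\eta=\eta|_{TM_0}$. For $Y\in TM_0$ we get $\JJC(\pi_*Y)=p(\iota_Y\omega)$. Thus $\JJC$ is the structure of the form $\omega_Q$ with $\pi^*\omega_Q=\omega|_{M_0}$, which is the reduced form of \cite{MW}.

\section{Appendix}\label{app}

\subsection{Courant algebroids}
We use the skew-symmetric bracket of \cite{LWX}, as do \cite{Gualtieri,Hu}.

\begin{defn}\label{app:courant}
Let $E\to M$ be a vector bundle with a nondegenerate symmetric pairing and a bundle map $a:E\to TM$. Define $a^*:T^*M\to E$ by $\ip{a^*\eta,e}=\frac12\eta(a(e))$, and put $\DDC=a^*d$. An $\mathbb R$-bilinear bracket on $\Gamma(E)$ makes $E$ a \emph{Courant algebroid} if, for all sections $u,v,w$ and functions $f,f'$,
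\begin{align}
[u,v]&=-[v,u],\label{app:skew}\\
a([u,v])f&=a(u)a(v)f-a(v)a(u)f,\\
[[u,v],w]+\mathrm{c.p.}&=\tfrac13\DDC\big(\ip{[u,v],w}+\mathrm{c.p.}\big),\\
[u,fv]&=f[u,v]+(a(u)f)v-\ip{u,v}\DDC f,\label{app:leib}\\
\ip{\DDC f,\DDC f'}&=0,\label{app:DD}\\
a(u)\ip{v,w}&=\ip{[u,v]+\DDC\ip{u,v},w}+\ip{v,[u,w]+\DDC\ip{u,w}},\label{app:inv}
\end{align}
where c.p.\ stands for cyclic permutations. It is \emph{exact} if the sequence $0\to T^*M\xrightarrow{a^*}E\xrightarrow{a}TM\to0$ is exact.
\end{defn}

For closed $H$, the bundle $(\TT M,[\,,]_H)$ is an exact Courant algebroid \cite{SW,Gualtieri}. Conversely, by \v Severa's classification, every exact Courant algebroid has an isotropic splitting, which identifies it with $(\TT M,[\,,]_H)$ for some closed $H$; see \cite[\S2.1]{BCG}. Exact Courant algebroids are thus the \emph{extended tangent bundles} of \cite{Hu}. The converse serves here only to match the terminology.

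\end{document}
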